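# Degrees of Freedom Region of the $(M,N_1,N_2)$ MIMO Broadcast Channel without Bounded Density: A Sharp Law in the Dimension of the Channel Uncertainty

Claude

*Autonomous unpublished manuscript*

## Abstract

Degrees of freedom (DoF) collapse when the unknown channel coefficients have bounded densities, but not when they take finitely many values. We determine the sharp law between these extremes. Consider the two-user MIMO broadcast channel with $M$ transmit antennas and $N_1,N_2$ receive antennas. Suppose each unknown coefficient of User 2 falls in an interval of length $r$ with probability $O(r^s)$, where $0<s\le1$. Then, even if the transmitter knows the channel of User 1,

$$d_2+\frac{d_1}{N_1}\min\Big\{N_1,\ N_2,\ \frac{N_2}{M}\big(N_1+(M-N_2)s\big)\Big\}\le N_2 .$$

For every $s$ and all $N_1,N_2<M$, this bound and $d_1\le N_1$ give the exact DoF region of explicit channel laws. The proof rests on a new sum-set inequality, which we derive in all dimensions from the planar Furstenberg estimate of Ren and Wang. We also show that at power $P$, about $P^{1/4}$ randomly chosen states per coefficient already give the bounded density region.

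## 1 Introduction

Two lines of work ask what a broadcast transmitter can do with imperfect channel state information (CSIT), and they reach different answers.

In the first, the unknown coefficients have densities. Lapidoth, Shamai and Wigger [1] conjectured that two single-antenna users then share one DoF. Davoodi and Jafar proved this by the aligned image sets (AIS) method [2]. Their sum-set inequalities [3] later gave the DoF region of the two-user MIMO broadcast channel (BC) with partial CSIT [4], matching the scheme of Hao, Rassouli and Clerckx [5]. These converses, like their successors such as [6], assume bounded densities.

In the second, the coefficients range over a finite set. Weingarten, Shamai and Kramer [7] conjectured a collapse as the set grows. Gou, Jafar and Wang [8] and Maddah-Ali [9] disproved this. With one single-antenna user's channel known, $M$ antennas retain $2-1/M$ DoF, however many generic states the other user has.

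A finite set has dimension zero and a density has dimension one. We ask what happens at an intermediate dimension $s$. For $M=2$, AIS counting bounds the sum DoF by $2-s$, and the finite-state argument bounds it by $3/2$. Neither is tight for $0<s<1$. The best possible bound is $(3-s)/2$.

We prove the corresponding sharp statement for all $N_1,N_2<M$. It shows exactly how far the bounded density assumption can be weakened before the DoF region grows. To our knowledge, no sharp converse was previously known for an intermediate dimension.

The one deep external input is the theorem of Ren and Wang [10], which builds on Orponen and Shmerkin [11] and concerns projections of the plane. Our main technical step turns it into a sharp entropy inequality for $N_2\times M$ channel matrices and arbitrary codes.

Several ideas come from elsewhere. Cholak et al. [12] carried the planar theorem to higher dimensions for arbitrary sets of directions. We obtain our exponent by using the uncertainty of every matrix entry separately. Our pointwise entropies play the role that Kolmogorov complexity has in [13], and the splitting into blocks of scales follows [14]. The extremal signals adapt classical lattice examples [15]. Projection theorems entered DoF studies, on the achievability side, in [16].

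## 2 Notation and Definitions

Logarithms are to base 2, and $L=\lceil\log\sqrt P\rceil$. Floors of vectors are taken entrywise, and $|\cdot|$ is the maximum norm. We write $X^{[n]}=(X(1),\dots,X(n))$. Terms $O(1)$ and $o(L)$ are uniform over block lengths, codes, and channel laws with given constants. For $p\in\mathbb R^2$, let $\pi_\theta p=p_1+\theta p_2$.

**Definition 1 (Channel set of dimension $s$).** Let $0<s\le1$. A set $\mathcal G$ of real random variables has *dimension $s$* if every $g\in\mathcal G$ satisfies $|g|\le\Delta$ and

$$\mathbb P\big(g\in I\ \big|\ \mathcal G\setminus\{g\}\big)\le f_{\max}|I|^s\quad\text{for all intervals $I$ of length }|I|\ge P^{-1/2}.$$

The law may depend on $P$, but the constants $\Delta$ and $f_{\max}$ may not.

This is a lower bound on the uncertainty. Every bounded density set of [2, 4] has dimension 1.

**Definition 2.** A nonempty finite set $\mathcal P\subset\delta\mathbb Z^d$ is a *$(\delta,\tau,C)$-set* if every ball of radius $r\ge\delta$ contains at most $Cr^\tau|\mathcal P|$ of its points.

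## 3 Projection Bounds: Previous Results in [10]

Put

$$\psi(\tau)=\min\Big\{\tau,\ \frac{\tau+s}{2},\ 1\Big\}.$$

We state the discretized Furstenberg estimate with each $\delta$-tube labelled by its slope and intercept.

**Theorem 1 (Theorem 4.1 in [10]).** *Fix $s\in(0,1]$, $\tau\in(0,2]$, $\epsilon>0$ and $\Delta$. There is $\eta>0$ such that the following holds for all small dyadic $\delta$. Let $\mathcal P\subset[0,1]^2$ be a $(\delta,\tau,\delta^{-\eta})$-set. For each $p\in\mathcal P$, let $\Theta_p\subset[-\Delta,\Delta]$ be a $(\delta,s,\delta^{-\eta})$-set with $m\le|\Theta_p|\le2m$. Then*

$$\big|\{(\theta,\lfloor\pi_\theta p/\delta\rfloor):p\in\mathcal P,\ \theta\in\Theta_p\}\big|\ge\delta^{\epsilon-\psi(\tau)}m .$$

## 4 System Model

### 4.1 The Channel

All signals are real. Let $1\le N_1,N_2<M$ and $A=M-N_2$. Split the input as $X=(X_a,X_c)$, with $X_a\in\mathbb R^A$ and $X_c\in\mathbb R^{N_2}$. We use the canonical form of [4], with the direct matrix of User 2 normalized to the identity:

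$$Y_1(t)=\sqrt P\,\mathbf B(t)X(t)+Z_1(t),$$

$$Y_2(t)=\sqrt P\,X_c(t)+\sqrt{P^{1-\beta}}\,\mathbf G(t)X_a(t)+Z_2(t).$$

The noises are independent standard Gaussian vectors, and the input has average power at most one.

The $N_1\times M$ matrices $\mathbf B(t)$ have entries bounded by $\Delta$ and are known to everyone in advance. Our outer bound therefore holds under any CSIT for User 1.

The entries of the $N_2\times A$ matrices $\mathbf G(t)$ form the set $\mathcal G$. The receivers know $\mathcal G$, and the transmitter knows only its law. The parameter $\beta\in[0,1]$ is the CSIT level of User 2, with $\beta=0$ for finite precision.

### 4.2 DoF

User $k$ wants an independent message $W_k$, and the capacity region $\mathcal C(P)$ is defined as usual. The DoF region $\mathcal D$ consists of all limits of $(R_1,R_2)/(\frac12\log P)$ along a sequence $P\to\infty$, with $(R_1,R_2)\in\mathcal C(P)$.

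## 5 Main Result

Define

$$\phi(\tau)=\min\Big\{\tau,\ \frac{N_2}{M}(\tau+As),\ N_2\Big\},\qquad\gamma=\frac{\phi(N_1)}{N_1},$$

$$\mathcal D(s,\beta)=\big\{(d_1,d_2):\ 0\le d_1\le N_1,\ \ 0\le d_2\le N_2,\ \ d_2+\gamma d_1\le N_2+\gamma N_1\beta\big\}.$$

Two laws of dimension $s$ will serve as extremal examples.

* **Law (a)** is uniform on $\{0,\frac1J,\dots,\frac{J-1}J\}$, where $J=2^{\lceil sL\rceil}\approx P^{s/2}$. An interval $I$ has mass at most $|I|+1/J$.
* **Law (b)** does not depend on $P$. Put $L_0=0$ and $L_k=k!$ for $k\ge1$. In each range $(L_{k-1},L_k]$ of binary digits, the first $\lceil s(L_k-L_{k-1})\rceil$ digits are independent fair bits and the rest are zero. At least $sj$ of the first $j$ digits are random, for every $j$.

**Theorem 2.** *Let $0<s\le1$.*

1. *If $\mathcal G$ has dimension $s$, then $\mathcal D\subseteq\mathcal D(s,\beta)$.*
2. *Let $\beta=0$, and let the entries of $\mathcal G$ be i.i.d. with Law (a) or Law (b). Then $\mathcal D=\mathcal D(s,0)$ for almost every constant $\mathbf B$. Under Law (a), the region is attained along all $P\to\infty$.*
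3. *Let $M=2$ and $\mathbf B=(1,0)$. For every $\beta$, there is an i.i.d. law of dimension $s$ for which $\mathcal D=\mathcal D(s,\beta)$.*

**Theorem 3.** *Let $\beta=0$. For each $L$, draw $J\ge2^{L/2}\approx P^{1/4}$ states independently and uniformly from $[0,1]$, and reveal this list to everyone. Let the entries of $\mathcal G$ be i.i.d. uniform on the list. Almost surely, $\mathcal D\subseteq\mathcal D(1,0)$, with equality for almost every constant $\mathbf B$.*

**Remark 1.** The region $\mathcal D(1,0)$ is the bounded density region found in [4] for one user with perfect CSIT and one with none. As $s\to0$, $\gamma\to N_2/M$. For single-antenna users the sum DoF then tends to the finite-state value $2-1/M$.

**Remark 2.** We have $\mathcal D(s,0)=\mathcal D(1,0)$ exactly when

$$s\ge s^*=\min\Big\{\frac{N_1}{N_2},\ \frac{M-N_1}{M-N_2}\Big\}.$$

So at $\beta=0$, the bounded density outer bound holds for all laws of dimension $s$ if and only if $s\ge s^*$. When $N_1=N_2$, the exponent in the bounded density assumption cannot be lowered. When $N_1\ne N_2$, it can.

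**Remark 3.** For $M=2$, the largest sum DoF over all laws of dimension $s$ is

$$1+\beta+\tfrac12(1-\beta)(1-s).$$

The value $1+\beta$ of [2] is the case $s=1$.

The next two sections illustrate the argument informally. The proofs are in Section 8 and the appendices.

## 6 Example 1. $(M,N_1,N_2)=(2,1,1)$ with $s=\frac12$, $\beta=0$

Here the region is $d_1\le1$, $d_2+\frac34d_1\le1$. Write $\bar P=\sqrt P$. Under Law (a), the unknown gain $g$ is a multiple of $\bar P^{-1/2}$.

Encode User 1's message in a pair $(V_a,V_c)\in[0,1)^2$, where $V_a$ is a multiple of $\bar P^{-1/4}$ and $V_c$ is a multiple of $\bar P^{-3/4}$. There are $\bar P$ such pairs, and a generic Receiver 1 distinguishes essentially all of them. At Receiver 2, $V_c+gV_a$ is a multiple of $\bar P^{-3/4}$ in every state. This leaves $\frac14$ DoF for User 2.

Theorem 2 says that no code beats the sum DoF $\frac54$. By Theorem 3, the sum DoF drops to 1 if the same number of states is placed at random.

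## 7 Example 2. $(M,N_1,N_2)=(5,2,3)$ with $s=\frac13$, $\beta=0$

Here $\gamma=\frac45$, and the nontrivial corner is $(2,\frac75)$.

Suppose User 1's signal has entropy 2 per power level and causes interference $\sigma$ per level. Suppose also that this interference leaves entropy $\xi>0$ unresolved in one coordinate of $X_a$. That coordinate reaches each antenna of Receiver 2 through its own unknown gain. The planar theorem then forces each of the three antennas to carry entropy $\xi+\frac13$. Hence $\xi\le\frac\sigma3-\frac13$.

The interference and the two coordinates of $X_a$ together determine the signal. So $2\le\sigma+2(\frac\sigma3-\frac13)$, which gives $\sigma\ge\frac85$.

A general code spreads its entropy unevenly over power levels and over time. The proof must therefore find a block of levels on which this count is valid for all three antennas at once.

## 8 Proofs of Theorems 2 and 3

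### 8.1 Deterministic Model

Let $\bar X(t)=X(t)-\lfloor X(t)\rfloor\in[0,1)^M$, and define

$$\bar Y_1(t)=\lfloor2^L\mathbf B(t)\bar X(t)\rfloor,\qquad\bar Y_2(t)=\big\lfloor2^L\big(\bar X_c(t)+P^{-\beta/2}\mathbf G(t)\bar X_a(t)\big)\big\rfloor .$$

By the power constraint, the integer parts of the input have entropy $nO(1)$. Give them to Receiver $k$, which subtracts their contribution. Given $\bar Y_k$, each remaining noiseless output lies in a known interval of length at most one. The noisy output therefore adds $O(1)$ bits per channel use, and

$$I(W_k;Y_k^{[n]}\mid\mathcal G)\le I(W_k;\bar Y_k^{[n]}\mid\mathcal G)+nO(1).\tag{1}$$

### 8.2 A Key Lemma

**Lemma 1 (Sum-set inequality).** *Let $\mathcal G$ have dimension $s$, and let $(W,\bar X^{[n]})$ be finite valued and independent of $\mathcal G$. Then*

$$H(\bar Y_2^{[n]}\mid W,\mathcal G)\ge\gamma H(\bar Y_1^{[n]}\mid W,\mathcal G)-n\gamma N_1\beta L-n\,o(L).$$

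The proof is in Appendix A. It uses the dimension of $\mathcal G$ only through the following planar statement, which is proved in Appendix B.

Let $\delta=2^{-j}$, and let $\mu$ be a probability measure on $[0,1)^2$. Given $\tau,\epsilon,\eta>0$, use these terms.

* A point $p$ is *regular* if, for each $0\le i\le j$, the dyadic square of side $2^{-i}$ containing $p$ has $\mu$-mass at most $\delta^{-\eta}2^{-i\tau}$.
* A pair $(p,\theta)$ is *aligned* if $\mu\{p':|\pi_\theta(p'-p)|\le\delta\}\ge\delta^{\psi(\tau)-\epsilon}$.

Let $E$ be the set of aligned pairs $(p,\theta)$ with $p$ regular.

**L emma 2.** *Fix $\tau\in(0,2]$, $\epsilon>0$ and $C$. There is $\eta>0$ such that, for all small $\delta$,*

$$(\mu\times\nu)(E)\le\delta^\eta\tag{2}$$

*for every $\mu$ and every law $\nu$ on $[-\Delta,\Delta]$ that satisfies $\nu(I)\le C|I|^s$ whenever $|I|\ge\delta$.*

### 8.3 Proof of the Outer Bound

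We omit terms that vanish with the error probability.

1. Fano's inequality, (1) and the independence of the messages give
$$nR_1\le H(\bar Y_1^{[n]}\mid W_2,\mathcal G)+nO(1).$$
2. Each $\bar Y_2(t)$ takes $O(2^{N_2L})$ values, so
$$nR_2\le nN_2L-H(\bar Y_2^{[n]}\mid W_2,\mathcal G)+nO(1).$$
3. Multiply the first inequality by $\gamma$, add the second, and apply Lemma 1 with $W=W_2$. This gives
$$R_2+\gamma R_1\le(N_2+\gamma N_1\beta)L+o(L).$$

The first two steps also give $d_k\le N_k$. This proves part 1 of Theorem 2.

### 8.4 Achievability

Let $\mathbf B$ be constant and $\mathbf G(t)$ i.i.d. For any finite-valued vector $V=(V_a,V_c)$ bounded by a constant, we claim that the rates

$$R_1=H(\lfloor2^L\mathbf BV\rfloor)-O(1),\qquad R_2=N_2L-H\big(\lfloor2^L(V_c+P^{-\beta/2}\mathbf GV_a)\rfloor\mid\mathbf G\big)-O(1)\tag{3}$$

are achievable.

Let $U_2$ be independent of $V$ and uniform on the $2^{-L}$-grid in $[0,1)^{N_2}$. Transmit a constant multiple of $V+(0,U_2)$, and put $U_1=\lfloor2^L\mathbf B(V+(0,U_2))\rfloor$. Marton's inner bound [17] contains the point

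$$R_1=I(U_1;Y_1)-I(U_1;U_2),\qquad R_2=I(U_2;Y_2,\mathbf G).$$

Since $H(U_1\mid Y_1)=O(1)$, the first rate is $H(U_1\mid U_2)-O(1)$. Given $Y_2$ and the quantized interference in (3), $U_2$ has entropy $O(1)$. This proves (3).

Taking $V=0$ gives $(0,N_2)$. For part 2, it remains to achieve $(N_1,N_2-\phi(N_1))$ and use time sharing.

**The case $s\le s^*$.** Every entry of $\mathbf G$ lies within $2^{-L}$ of $2^{-m}\mathbb Z$, for an integer $m=sL+o(L)$. This holds for all $L$ under Law (a), and for $L\in\{L_1,L_2,\dots\}$ under Law (b).

Set $a=(N_1-N_2s)/M$ and $k=\lfloor aL\rfloor$. The condition $s\le s^*$ says that $a\ge0$ and $a+s\le1$. Let $V_a$ and $V_c$ be independent and uniform on the grids of spacing $2^{-k}$ and $2^{-k-m}$ in their unit cubes.

Then $V_c+\mathbf GV_a$ lies within $O(2^{-L})$ of $2^{-k-m}\mathbb Z^{N_2}$. The interference entropy in (3) is therefore at most

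$$N_2(k+m)+O(1)=\phi(N_1)L+o(L).$$

Next consider Receiver 1. For an independent copy $V'$ of $V$,

$$\mathbb P(|V-V'|\le2^{-j})=O(2^{-e(j)}),\qquad e(j)=A\min(j,k)+N_2\min(j,k+m).$$

The function $e$ is concave, with $e(0)=0$ and $e(L)=N_1L+o(L)$. Hence $e(j)\ge N_1j-o(L)$ for all $j\le L$.

If $\mathbf B$ is uniform on a fixed cube and $z\ne0$, then $\mathbb P(|\mathbf Bz|\le2^{-L})=O((2^{-L}/|z|)^{N_1})$. Summing over dyadic values of $|V-V'|$ gives

$$\mathbb P\big(|\mathbf B(V-V')|\le2^{-L}\big)\le2^{-N_1L+o(L)}.$$

By Markov's inequality and the Borel–Cantelli lemma, almost every fixed $\mathbf B$ satisfies this bound for all large $L$, with an extra factor $L^2$. Shannon entropy is at least collision entropy, so $R_1\ge N_1L-o(L)$.

**The case $s>s^*$.** Let $V$ be uniform on the $2^{-L}$-grid in $N_1$ coordinates and zero in the others. Now $e(j)=N_1j$, so again $R_1\ge N_1L-o(L)$. Under any channel law, the interference entropy is at most $\min(N_1,N_2)L+O(1)$. This completes part 2.

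**Part 3.** Let $V''$ be uniform on the $2^{-\lfloor\beta L\rfloor}$-grid in $[0,1)$. Using the vector $(P^{-(1-\beta)/2}V'',0)$ in (3) gives $(\beta,1)$. This settles $\beta=1$.

For $\beta<1$, let the gain be $g=1/(\rho+q)$, where $q$ has Law (b) and $\rho\in[1,2]$ is a constant. The map $q\mapsto g$ is bi-Lipschitz, so this law has dimension $s$.

Choose $P$ so that $L'=\lceil(1-\beta)L\rceil\in\{L_1,L_2,\dots\}$. Take the lattice pair $(V_a,V_c)$ above with $L'$ in place of $L$, independent of $V''$. In (3), use the vector

$$\big(V_c-\rho V_a+P^{-(1-\beta)/2}V'',\ \ P^{-\beta/2}V_a\big).$$

Its interference is $P^{-\beta/2}g\,(V_c+qV_a)+O(2^{-L})$, whose quantized entropy is at most $\gamma L'+o(L)$.

The collision argument, with $\rho$ random in place of $\mathbf B$, shows that for almost every $\rho$ the top $L'$ digits at Receiver 1 have entropy $L'-o(L)$. The lower digits gain $\beta L-O(1)$ from $V''$. We obtain the remaining corner $(1,1-\gamma(1-\beta))$. ∎

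### 8.5 Proof of Theorem 3

**Lemma 3.** *Let $\nu$ be uniform on the random list of Theorem 3. Almost surely, for all rational $\tau\in(0,2]$ and $\epsilon>0$, there is $\eta>0$ such that (2) holds with $\psi(\tau)=\min(\tau,1)$. It holds for all large $L$, all $\mu$, and all $\delta=2^{-j}$ with $\sqrt L\le j\le L$.*

The proof is in Appendix C. These are the only instances of (2) that Appendix A needs, and $\min(\tau,1)$ is the function $\psi$ for $s=1$. So Lemma 1 and Section 8.3 apply with $s=1$. The scheme given above for $s>s^*$ works under any law and achieves $\mathcal D(1,0)$. ∎

## 9 Conclusion

At finite precision, the largest DoF region compatible with uncertainty of dimension $s$ is $\mathcal D(s,0)$. The bounded density and finite-state values are the two ends of this law. Dimension fixes the best case, but it does not determine the region of each individual law, as Theorem 3 shows.

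Three questions remain open. For $\beta>0$ and $s<1$, we have proved tightness only when $M=2$. When both users' channels are uncertain, our bounds remain valid but need not be tight. We also do not know whether $P^{1/4}$ in Theorem 3 can be reduced.

## Appendix A. Proof of Lemma 1

### A.1 Reduction to One Channel Use and $\beta=0$

Let $T_t=(W,\bar Y_2(1),\dots,\bar Y_2(t-1),\bar Y_1(t+1),\dots,\bar Y_1(n))$. The telescoping identity of [18] gives

$$H(\bar Y_2^{[n]}\mid W,\mathcal G)-H(\bar Y_1^{[n]}\mid W,\mathcal G)=\sum_t\big[H(\bar Y_2(t)\mid T_t,\mathcal G)-H(\bar Y_1(t)\mid T_t,\mathcal G)\big].$$

Also $H(\bar Y_2^{[n]}\mid W,\mathcal G)\ge\sum_tH(\bar Y_2(t)\mid T_t,\mathcal G)$. Weight these two relations by $\gamma$ and $1-\gamma\ge0$. It then suffices to bound

$$H(\bar Y_2(t)\mid T_t,\mathcal G)-\gamma H(\bar Y_1(t)\mid T_t,\mathcal G)$$

for each $t$. Condition on $T_t$ and on all $\mathbf G(t')$ with $t'\ne t$. Then $\bar X(t)$ is independent of $\mathbf G(t)$, whose entries still have dimension $s$. We may therefore take $n=1$, drop $W$, and write $X$ for $\bar X$.

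For $\beta=0$, the claim becomes

$$H(\lfloor2^LY\rfloor\mid\mathbf G)\ge\gamma H(\lfloor2^LS\rfloor)-o(L),\qquad Y=X_c+\mathbf GX_a,\quad S=\mathbf BX.\tag{4}$$

The case $\beta=1$ is trivial. For $0<\beta<1$, put $b=\lfloor\beta L\rfloor$ and $Q=\lfloor2^bX_c\rfloor$. The output $\bar Y_2$ determines $Q$ up to $O(1)$ choices, so

$$H(\bar Y_2\mid\mathbf G)\ge H(Q)+H(\bar Y_2\mid Q,\mathbf G)-O(1).$$

Given $Q$, apply (4) with $L-b$ digits to the input $(X_a,2^bX_c-Q)$ and the matrix $2^bP^{-\beta/2}\mathbf G$. The scalar factor lies in $[\frac12,2]$. Up to a known shift, $S$ is a bounded linear function of this input. Hence

$$H(\bar Y_2\mid Q,\mathbf G)\ge\gamma H(\lfloor2^{L-b}S\rfloor\mid Q)-o(L).$$

Finally, $H(\bar Y_1)\le H(Q)+H(\lfloor2^{L-b}S\rfloor\mid Q)+N_1b$. These three inequalities give the lemma, so only (4) remains.

### A.2 A Limiting Entropy Function

Suppose (4) fails by $\epsilon_0L$, for some $\epsilon_0>0$, along a sequence of instances with $L\to\infty$.

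Write $X_a=(X_1,\dots,X_A)$ and $\mathbf G=(g_{ri})$, and put $U_{ri}=Y_r-g_{ri}X_i$. Note that $U_{ri}$ does not involve $g_{ri}$. Let $V$ be any coordinate of $X$, $Y$ or $S$, or any $U_{ri}$. For $u\in[0,1]$, define its truncation

$$V^u=\lfloor2^{\lfloor uL\rfloor}V\rfloor .$$

For a collection $\mathcal A$ of truncations, define the random variable

$$h_L(\mathcal A)=-\tfrac1L\log\mathbb P(\mathcal A\text{ takes its observed value}\mid\mathbf G).$$

Its mean is $H(\mathcal A\mid\mathbf G)/L$. Set $h_L(\mathcal A\mid\mathcal B)=h_L(\mathcal A,\mathcal B)-h_L(\mathcal B)\ge0$.

Each of the following inequalities fails with probability at most $2^{-\sqrt L}$.

* $h_L(\mathcal A\mid\mathcal B,\mathcal C)\le h_L(\mathcal A\mid\mathcal B)+L^{-1/2}$.
* $h_L(\mathcal A\mid\mathcal B)\le\frac1L\log k+L^{-1/2}$, if $\mathcal A$ has at most $k$ possible values given $\mathcal B$ and $\mathbf G$.

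Both follow from Markov's inequality, because $\mathbb E[p(a|b)/p(a|b,c)]\le1$ and $\mathbb E[1/p(a|b)]\le k$. Only the finest truncation of each variable matters, so there are polynomially many collections in $L$. Thus all these inequalities hold together with probability tending to one.

Call $\mathcal C$ *admissible for $(r,i,u)$* if it consists of $U_{ri}^u$, $X_i^u$, and any truncations of coordinates of $X$ and of rows $Y_{r'}$ with $r'\ne r$. Condition on such a $\mathcal C$ and on every entry of $\mathbf G$ except $g_{ri}$. Then $g_{ri}$ is independent of $X$, and its law $\nu$ satisfies the hypothesis of Lemma 2.

Take $u<v$ in $\frac1L\mathbb Z$. Let $\mu$ be the conditional law of

$$p=2^{uL}(U_{ri},X_i)-(U_{ri}^u,X_i^u)\in[0,1)^2 .$$

Up to a shift determined by $\mathcal C$ and $g_{ri}$, we have $2^{uL}Y_r=\pi_{g_{ri}}p$. Apply (2) with $\delta=2^{-(v-u)L}$. Except with probability $\delta^\eta$, the condition

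$$h_L(U_{ri}^w,X_i^w\mid\mathcal C)\ge\tau(w-u)-\eta(v-u)\quad\text{for all }w\in[u,v]$$

implies $h_L(Y_r^v\mid\mathcal C)\ge(\psi(\tau)-\epsilon)(v-u)$. For each fixed rational pair $(\tau,\epsilon)$, a union bound makes this implication hold with probability tending to one, for all admissible $\mathcal C$ and all $v-u\ge L^{-1/2}$.

By assumption, $h_L(Y^1)-\gamma h_L(S^1)$ has mean at most $-\epsilon_0$. The first term is nonnegative. The variable $h_L(S^1)$ has an exponentially decaying tail above $N_1+o(1)$. So the difference is at most $-\epsilon_0/2$ with probability bounded away from zero.

For each large $L$, choose an outcome in this event at which all the preceding inequalities and implications hold. Let the list of rational pairs $(\tau,\epsilon)$ grow slowly enough for this to be possible.

At these outcomes, $h_L$ is Lipschitz in the truncation levels up to an error $o(1)$. A subsequence therefore converges uniformly to a continuous function $h$ with the following properties.

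**(H1)** $h$ is monotone and submodular, so it obeys the Shannon inequalities.

**(H2)** For scalar $V$ and $u\le v$, we have $h(V^0)=0$, $h(V^u\mid V^v)=0$ and $h(V^v\mid V^u)\le v-u$. If $V$ is a bounded linear combination of other listed variables, then $V^u$ has zero entropy given their truncations at level $u$.

**(H3)** Let $\mathcal C$ be admissible for $(r,i,u)$. If $h(U_{ri}^w,X_i^w\mid\mathcal C)\ge\tau(w-u)$ for all $w\in[u,v]$, then $h(Y_r^v\mid\mathcal C)\ge\psi(\tau)(v-u)$.

Moreover, $h(Y^1)<\gamma h(S^1)$. We now show that (H1)–(H3) rule this out.

### A.3 One Coefficient

**Lemma 4.** *Let $\mathcal C$ be admissible for $(r,i,u)$, and let $u<v$ and $\xi>0$. Suppose that*

$$h(X_i^w\mid\mathcal C,Y_r^v)\ge\xi(w-u)\quad\text{for all }w\in[u,v].$$

*Then $h(Y_r^v\mid\mathcal C)\ge\min(\xi+s,1)(v-u)$.*

*Proof.* Put $F(w)=h(U_{ri}^w,X_i^w\mid\mathcal C)$ and $\tau=\inf_{u<w\le v}F(w)/(w-u)$. By (H3),

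$$h(Y_r^w\mid\mathcal C)\ge\psi(\tau)(w-u)\quad\text{for all }w\in[u,v].\tag{5}$$

By (H2), $F(w)=h(Y_r^w,X_i^w\mid\mathcal C)$. The chain rule and the hypothesis give

$$F(w)=h(Y_r^w\mid\mathcal C)+h(X_i^w\mid\mathcal C,Y_r^w)\ge(\psi(\tau)+\xi)(w-u).$$

So $\tau\ge\psi(\tau)+\xi$, and in particular $\psi(\tau)\ne\tau$. Either $\psi(\tau)=1$, or $2\psi(\tau)=\tau+s\ge\psi(\tau)+\xi+s$. In both cases $\psi(\tau)\ge\min(\xi+s,1)$. Now use (5) at $w=v$. ∎

### A.4 The Whole Matrix

**Lemma 5.** *If $h(X^w\mid X^u)\ge\tau(w-u)$ for all $w\in[u,v]$, then $h(Y^v\mid X^u)\ge\phi(\tau)(v-u)$.*

*Proof.* Put $y(w)=h(Y^w\mid X^u)$. Suppose that $y(v)<\sigma(v-u)$ for some $\sigma<\phi(\tau)$.

Replace $v$ by a minimizer of $y(w)-\sigma(w-u)$ on $[u,v]$. The minimum is negative, so we still have $v>u$ and $y(v)<\sigma(v-u)$. In addition,

$$y(v)-y(w)\le\sigma(v-w)\quad\text{for all }w\in[u,v].\tag{6}$$

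For $i\le A$, put $x_i(w)=h(X_i^w\mid X^u,Y^v)$. We claim that

$$x_i(v)\le(\sigma/N_2-s)^+(v-u).\tag{7}$$

If not, choose $\xi$ with $(\sigma/N_2-s)^+<\xi<x_i(v)/(v-u)$. Let $w$ minimize $x_i(w)-\xi(w-u)$ on $[u,v]$. This function is zero at $u$ and positive at $v$, so $w<v$. For all $w'\in[w,v]$,

$$h(X_i^{w'}\mid X_i^w,X^u,Y^v)=x_i(w')-x_i(w)\ge\xi(w'-w).\tag{8}$$

The block $[w,v]$ depends on the column $i$ but not on any row. For each row $r$, let

$$\mathcal C_r=\big(U_{ri}^w,\ X_i^w,\ X^u,\ (Y_{r'}^v)_{r'\ne r}\big).$$

This collection is admissible for $(r,i,w)$. By (H2), conditioning on $(\mathcal C_r,Y_r^v)$ is equivalent to the conditioning in (8). So Lemma 4 applies to every row on the block $[w,v]$.

Each $\mathcal C_r$ determines $X^u$, $Y^w$ and the other rows at level $v$. The chain rule therefore gives

$$y(v)-y(w)\ge\sum_{r=1}^{N_2}h(Y_r^v\mid\mathcal C_r)\ge N_2\min(\xi+s,1)(v-w)>\sigma(v-w).$$

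The last step uses $\xi+s>\sigma/N_2$ and $\sigma<N_2$. This contradicts (6) and proves (7).

Since $Y$ and $X_a$ determine $X$, it follows that

$$\tau(v-u)\le h(X^v\mid X^u)\le y(v)+\sum_{i=1}^Ax_i(v)<\big[\sigma+A(\sigma/N_2-s)^+\big](v-u).$$

The bracket equals $\max\{\sigma,\ \sigma M/N_2-As\}$. This is less than $\tau$ because $\sigma<\phi(\tau)$, a contradiction. ∎

### A.5 Summing over Power Levels

Put $x(u)=h(X^u)$ and fix an integer $K$. For $0\le k\le K$, let $\tau_k=kN_1/K$, and let $u_k$ minimize $x(u)-\tau_ku$ on $[0,1]$. Comparing consecutive minimization problems gives $u_0\le\dots\le u_K$. Also $x(u_0)=0$. Set $u_{K+1}=1$.

By minimality, $x(w)-x(u_k)\ge\tau_k(w-u_k)$ for all $w\ge u_k$. The function $\phi$ is concave and vanishes at zero, so $\phi(\tau)\ge\gamma\tau$ on $[0,N_1]$. Lemma 5 now gives

$$h(Y^1)\ge\sum_{k=0}^Kh(Y^{u_{k+1}}\mid X^{u_k})\ge\gamma\sum_{k=0}^K\tau_k(u_{k+1}-u_k).$$

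Minimality also gives $x(u_{k+1})-x(u_k)\le\tau_{k+1}(u_{k+1}-u_k)$ for $k<K$. Since $S$ has $N_1$ coordinates,

$$h(S^1)\le x(u_K)+N_1(1-u_K)\le\sum_{k=0}^K\tau_k(u_{k+1}-u_k)+\frac{N_1}K .$$

Letting $K\to\infty$ yields $h(Y^1)\ge\gamma h(S^1)$. This contradiction proves (4) and Lemma 1. ∎

## Appendix B. Proof of Lemma 2

Let $\eta_0$ be the exponent given by Theorem 1 for $\epsilon/2$. Choose $\eta$ with $3\eta<\min(\eta_0,\epsilon/2,1)$, and put $\kappa=\delta^\eta$. Suppose that $(\mu\times\nu)(E)>\kappa$.

The points whose section $E_p=\{\theta:(p,\theta)\in E\}$ has $\nu$-mass at least $\kappa/2$ have total $\mu$-mass at least $\kappa/2$. Pick one such point in each dyadic $\delta$-square that contains one.

Group the $\delta$-squares by $\mu$-mass and the $\delta$-intervals by $\nu$-mass, in ranges of ratio two. Those of mass below $\delta^3$ have total mass $O(\delta)$ and can be ignored. This leaves $O(j)$ ranges.

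For each picked point $p$, choose a range in which the intervals meeting $E_p$ have total mass $\Omega(\kappa/j)$. Now pigeonhole over this range, the mass range of the square, and the number of these intervals up to a factor of two. We obtain a family of squares with two properties.

* Their masses agree within a factor of two and sum to $\Omega(\kappa/j^3)$.
* Each has between $m$ and $2m$ associated intervals, all of mass in $[a,2a]$, where $ma=\Omega(\kappa/j)$.

Let $\mathcal P$ consist of the lower left corners of these squares. Let $\Theta_p$ consist of the left endpoints of the associated intervals.

Because the masses are comparable, the bounds on mass become bounds on cardinality. Regularity makes $\mathcal P$ a $(\delta,\tau,O(j^3\delta^{-2\eta}))$-set. The hypothesis on $\nu$ makes each $\Theta_p$ a $(\delta,s,O(j\delta^{-\eta}))$-set. Theorem 1 therefore gives at least $\delta^{\epsilon/2-\psi(\tau)}m$ pairs $(\theta,\lfloor\pi_\theta p/\delta\rfloor)$.

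On the other hand, at most $1/a$ slopes occur. Fix one of them, $\theta$. By alignment, each occurring value $\pi_\theta p$ has an $O(\delta)$-neighborhood of $\pi_\theta\mu$-mass at least $\delta^{\psi(\tau)-\epsilon}$. So this slope accounts for $O(\delta^{\epsilon-\psi(\tau)})$ pairs.

The total number of pairs is thus $O(j\delta^{\epsilon-\eta-\psi(\tau)}m)$. For small $\delta$, this contradicts the lower bound. ∎

## Appendix C. Proof of Lemma 3

A point that is regular for some $\tau>1$ is regular for $\tau=1$, and decreasing $\epsilon$ enlarges $E$. So assume $0<\epsilon<\tau\le1$. Put

$$\eta=\epsilon/100,\qquad\kappa=\delta^\eta,\qquad\ell=\lceil\delta^{-(\tau-\epsilon)/2-2\eta}\rceil .$$

Consider an $\ell$-tuple of points of the $\delta$-grid in $[0,1)^2$. Let $D$ be the set of $\theta\in[0,1]$ for which two entries $p,p'$ of the tuple satisfy $|\pi_\theta(p-p')|\le3\delta$. Call the tuple *thin* if $D$ has Lebesgue measure at most $\delta^{\epsilon/2}$.

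**Thin tuples capture few states.** Let $k=\lceil\kappa J/8\rceil$. For a fixed thin tuple and small $\delta$,

$$\mathbb P\big(\nu(D)\ge\kappa/8\big)\le\binom Jk\delta^{\epsilon k/2}\le(8e\delta^{\epsilon/2}/\kappa)^k\le\delta^{\epsilon k/4}.$$

There are at most $\delta^{-2\ell}$ tuples. Since $J\ge\delta^{-1/2}$, we have $\ell=o(k)$. The union bound is therefore at most $\delta^{\epsilon k/8}$, which is summable over $L$ and $\sqrt L\le j\le L$. Almost surely, for all large $L$, every thin tuple has $\nu(D)<\kappa/8$.

**A violation of (2) yields a thin tuple that captures many states.** Suppose $(\mu\times\nu)(E)>\kappa$. The regular points then have mass greater than $\kappa$. Draw $\ell$ independent points from $\mu$ conditioned on regularity, and round them down to the grid.

For $r\ge\delta$, two sampled points lie within distance $r$ with probability $O(\delta^{-2\eta}r^\tau)$. A pair at distance $r$ contributes $O(\min(1,\delta/r))$ to the Lebesgue measure of $D$. The expected measure of $D$ is therefore

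$$O(\ell^2j\,\delta^{\tau-2\eta})=O(j\,\delta^{\epsilon-6\eta}).$$

By Markov's inequality, the tuple fails to be thin with probability $o(\kappa)$.

The slopes whose section $E_\theta=\{p:(p,\theta)\in E\}$ has $\mu$-mass at least $\kappa/2$ have total $\nu$-mass at least $\kappa/2$. Fix such a slope. By alignment, $\pi_\theta(E_\theta)$ is covered by $m=O(\delta^{\epsilon-\tau})$ intervals of length $\delta$.

With probability tending to one, at least $\ell\kappa/4$ sampled points lie in $E_\theta$, and $\ell\kappa/\sqrt m\to\infty$. For any distribution on $m$ cells, $q$ independent draws are all distinct with probability at most $e^{-q(q-1)/2m}$. So with probability at least $\frac12$, two sampled points project into the same interval. In that case $\theta\in D$, even after rounding.

Hence $\mathbb E\,\nu(D)\ge\kappa/4$, and $\nu(D)\ge\kappa/8$ with probability at least $\kappa/8$. Some thin tuple therefore has $\nu(D)\ge\kappa/8$, which contradicts the first part. Intersecting over rational $\tau$ and $\epsilon$ completes the proof. ∎
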